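\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kK}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
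\newcommand{\bra}[1]{\langle #1|}

\title{A Hopf--Rinow theorem for spectral triples\\ and unbounded Kasparov modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the state space of a nonunital spectral triple is complete for Connes' metric if and only if the algebra has an approximate unit with uniformly bounded commutators. The best bound is the reciprocal of the distance to infinity. For local triples this gives a Hopf--Rinow theorem. Completeness is also equivalent to the self-adjointness of every symmetric Kasparov module over the algebra. For a module with connection, it is necessary and sufficient for the self-adjointness of $1\ox_\nabla T$ for all operators $T$ to which the connection applies.
\end{abstract}

\tableofcontents
\parskip=5pt
\parindent=0pt

\section*{Introduction}

This paper determines the analytic meaning of metric completeness for spectral triples, for unbounded Kasparov modules, and for modules with connection. On a Riemannian manifold the picture is classical. Metric completeness is equivalent to compactness of closed balls, to the existence of a proper function with bounded gradient, \cite{Gordon}, and to the existence of cut-off functions with small gradient. It implies Stokes' theorem for integrable forms, \cite{Gaffney}, and essential self-adjointness of Dirac operators, \cite{Chernoff,Wolf}.

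In noncommutative geometry the cut-off functions have so far been a hypothesis. Mesland and Rennie, \cite{MR}, call an approximate unit $(u_n)$ \emph{adequate} if $\sup_n\|[\D,u_n]\|<\infty$. Extending a result of Latr\'emoli\`ere, \cite[Proposition 2.11]{Lat}, they show that the state space is complete when one exists, \cite[Proposition 2.9]{MR}. From two stronger kinds of approximate unit they obtain self-adjointness and proper functions, \cite[Corollary 1.11, Theorem 1.25]{MR}. A similar hypothesis on modules underlies their construction of the unbounded Kasparov product, \cite[Theorem 3.17]{MR}. Van den Dungen, \cite{vdD}, later showed that adequacy suffices for self-adjointness. Slowly varying approximate units are also part of the definition of a proper quantum metric space in \cite{Lat25}.

We prove that these hypotheses are consequences of completeness, and that the self-adjointness statements imply completeness in return. The closest converse known to us concerns algebras of compact operators. There Kissin and Shulman, \cite{KS}, showed that a bounded approximate unit for the Lipschitz norm exists precisely when the defining symmetric operator is self-adjoint. We know of no earlier result which produces an approximate unit from completeness of a noncommutative state space.

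Classically one obtains cut-offs by truncating a distance function. This uses lattice operations, which a $C^*$-algebra lacks. In Section 1 we replace them by a separation argument, the operator monotonicity of inversion, and a passage to the bidual. The method works for every Leibniz seminorm. For commutator seminorms it can be made exact, and Theorems \ref{thm:complete} and \ref{thm:radius} together say

\emph{The state space of a symmetric Kasparov module $(\A,E_B,\D)$ is complete for Connes' metric if and only if $\A$ contains an adequate approximate unit. More precisely,
\[
\inf_{(u_n)}\ \sup_n\|[\D,u_n]\|=\Big(\inf_{\phi\in\St(A)}d(\phi,\infty)\Big)^{-1},
\qquad d(\phi,\infty):=\sup\{|\phi(a)|:\ \|[\D,a]\|\le1\}.
\]}

A complete metric space need not be proper, and the classical Hopf--Rinow theorem assumes a length space. The corresponding assumption here is \emph{locality}: the operators $[\D,a]b$ should vanish at infinity. Theorem \ref{thm:HR} then says

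\emph{For a local symmetric Kasparov module over a differentiable algebra $\A$, the following are equivalent:\\
1) the state space is complete;\\
2) every curve of states of finite length stays in a weak$^*$ compact set of states;\\
3) closed balls in the state space are weak$^*$ compact;\\
4) every state is at infinite distance from infinity;\\
5) Stokes' theorem holds;\\
6) there is an increasing commutative approximate unit with $\|[\D,u_n]\|\to0$;\\
7) there is a strictly positive $h\in\A$ with $\pm i[\D,h]\le h^2$.}

Section 3 contains the noncommutative Wolf--Chernoff theorem and its converse. We turn states close to infinity into a Jacobi operator with nonzero deficiency, and obtain Theorem \ref{thm:sa}:

\emph{The state space of a differentiable algebra $\A$ is complete if and only if every symmetric Kasparov module over $\A$ is self-adjoint.}

Section 4 treats the operator $1\ox_\nabla T$, the horizontal term of the unbounded Kasparov product. Kaad, \cite{Kaad}, observed that it can fail to be essentially self-adjoint, and \cite{MR} gives a sufficient condition in terms of frames. Theorem \ref{thm:conn} gives the exact condition, for arbitrary Hermitian connections:

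\emph{The closure of $1\ox_\nabla T$ is self-adjoint and regular for every $T$ subordinate to $\D$ if and only if the state space of $\kK(E)$ is complete for the metric defined by $1\ox_\nabla\D$. In this case there is a finite rank approximate unit with $\|[1\ox_\nabla\D,u_n]\|\to0$.}

There are two limitations. We prove nothing about a geodesic flow, and condition 2) above takes the place of geodesic completeness. Also, the operators $T$ in the last theorem are not required to have locally compact resolvent. We do not know whether it is enough to test those that do.

\section{Approximate units for Leibniz seminorms}

We first express the existence of approximate units as an inequality for linear functionals. The main work of the section is to show that it is enough to know this inequality for states.

\subsection{The distance to infinity}

Throughout, $A$ is a nonzero separable trivially graded $C^*$-algebra with state space $\St(A)$, and $\A\subset A$ is a dense $*$-subalgebra. We write $A^+$ and $\A^+$ for these algebras with a new unit adjoined. An \emph{approximate unit} is a sequence of self-adjoint contractions $u_n\in A$ with $\|u_na-a\|\to0$ for all $a\in A$. It converges strongly to the unit of $A^{**}$, so $\psi(u_n)\to\psi(1)$ for every $\psi\in A^*$.

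\begin{defn}
A \emph{Leibniz seminorm} is a seminorm $L$ on $\A$ with $L(a^*)=L(a)$, whose extension $L(a+\lambda):=L(a)$ to $\A^+$ satisfies $L(xy)\le L(x)\|y\|+\|x\|L(y)$. For $\psi\in A^*$ put
\[
L^*(\psi):=\sup\{|\psi(a)|:\ a\in\A,\ L(a)\le1\}\in[0,\infty].
\]
\emph{Connes' metric} on $\St(A)$ is $d(\phi,\psi):=L^*(\phi-\psi)$, and the \emph{distance to infinity} is $d(\phi,\infty):=L^*(\phi)$. Set
\[
r:=\inf_{\phi\in\St(A)}d(\phi,\infty),\qquad
\kappa:=\inf\Big\{\sup_nL(u_n):\ (u_n)\subset\A\text{ an approximate unit}\Big\}.
\]
An approximate unit $(u_n)\subset\A$ is \emph{adequate} if $\sup_nL(u_n)<\infty$.
\end{defn}

The metric $d$, due to Connes, \cite{Connes}, may take the value $\infty$, as may $r$ and $\kappa$. The function $L^*$ is weak$^*$ lower semicontinuous and vanishes only at $0$. When $\psi$ is hermitian, the supremum defining $L^*(\psi)$ may be restricted to self-adjoint $a$.

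The next lemma is a convexity argument of the kind used for quasicentral approximate units; compare \cite{AP,Voi}.

\begin{lemma}\label{lem:dual}
We have $\kappa=\sup\{|\psi(1)|:\ \psi\in A^*,\ L^*(\psi)\le1\}$. If $\kappa=0$, then $\A$ contains an approximate unit with $L(u_n)\to0$.
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from $\psi(1)=\lim\psi(u_n)$. For the converse let $0<t<\infty$ be such that $|\psi(1)|\le tL^*(\psi)$ for all $\psi\in A^*$, and consider the convex set
\[
K:=\{u=u^*\in\A:\ \|u\|\le1,\ L(u)\le t\}.
\]
Suppose that $1$ is not in the weak$^*$ closure of $K$ in $A^{**}$. Then some hermitian $\psi\in A^*$ satisfies $\sup_K|\psi|\le1<\psi(1)$. Taking real parts shows that $|\psi(a)|\le\max\{\|a\|,L(a)/t\}$ for all $a\in\A$. Extend $\psi$ by the Hahn--Banach theorem from the diagonal to $\A\oplus\A$, with the seminorm $\max\{\|a\|,L(b)/t\}$. This gives $\psi=\psi'+\psi''$ with $\|\psi'\|+tL^*(\psi'')\le1$. The functional $\psi''=\psi-\psi'$ is bounded, so $\psi(1)\le\|\psi'\|+tL^*(\psi'')\le1$, a contradiction.

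Now fix a strictly positive $k\in A$. It lies in the weak closure of the convex set $Kk$, and so in its norm closure. Choose $u_n\in K$ with $u_nk\to k$. As $kA$ is dense in $A$, this is an approximate unit, whence $\kappa\le t$. If $\kappa=0$, choose a self-adjoint contraction $u_n\in\A$ with $L(u_n)\le1/n$ and $\|u_nk-k\|\le1/n$.
\end{proof}

\subsection{From majorants to approximate units}

In order to use the functional calculus, we put, for $x\in A^+$,
\[
\bar L(x):=\lim_{\e\downarrow0}\ \inf\{L(y):\ y\in\A^+,\ \|x-y\|<\e\}\in[0,\infty].
\]
This is a lower semicontinuous seminorm with values in $[0,\infty]$. It vanishes on scalars, is at most $L$ on $\A^+$, and inherits the Leibniz inequality. If $L^*(\psi)\le1$, then $|\psi(a)|\le\bar L(a)$ for all $a\in A$.

\begin{lemma}\label{lem:calculus}
Let $x=x^*\in A^+$ with $\bar L(x)<\infty$.\\
1) For $f\in C_c^\infty(\R)$ we have $\bar L(f(x))\le C_f\bar L(x)$, where $C_f$ depends only on $f$.\\
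2) If $x\ge0$ then $\bar L((1+x)^{-1})\le\bar L(x)$.
\end{lemma}

\begin{proof}
The Leibniz inequality gives $\bar L((1+zx/n)^n)\le|z|\,\|1+zx/n\|^{n-1}\bar L(x)$ for $z\in\C$. By semicontinuity, $\bar L(e^{itx})\le|t|\bar L(x)$ for $t\in\R$, and $\bar L(e^{-tx})\le t\bar L(x)$ when $t\ge0$ and $x\ge0$. Now apply semicontinuity to Riemann sums for
\[
f(x)=\int_\R\hat f(t)e^{itx}\,dt,\qquad (1+x)^{-1}=\int_0^\infty e^{-t}e^{-tx}\,dt.\qedhere
\]
\end{proof}

In the following proposition the element $b$ is not required to commute with $h$, and no bound on $\|b\|$ is assumed.

\begin{prop}\label{prop:majorant}
Let $m<\infty$. Suppose that for every positive contraction $h\in A$ and every $\e>0$ there is $b=b^*\in A$ with
\[
b+\e\ge h\qquad\text{and}\qquad\bar L\big((1+\e+b)^{-1}\big)\le m.
\]
Then $\kappa<\infty$.
\end{prop}

\begin{proof}
Take a positive approximate unit $(h_n)$ for $A$, numbers $\e_n\downarrow0$, and corresponding elements $b_n$. Since inversion reverses order,
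\[
\tfrac12h_n\le1-(1+h_n)^{-1}\le1-(1+\e_n+b_n)^{-1}\le1.
\]
Hence $c_n:=(1+\e_n)^{-1}-(1+\e_n+b_n)^{-1}$ satisfies $\frac12h_n-\e_n\le c_n\le1$ and belongs to the convex set
\[
K:=\{c=c^*\in A:\ \|c\|\le1,\ \bar L(c)\le m\}.
\]
A weak$^*$ cluster point $c\in A^{**}$ of $(c_n)$ satisfies $\frac12\le c\le1$. By convexity, $c$ is the strong limit of a net $(x_i)\subset K$ in the universal representation.

Choose a real $f\in C_c^\infty(\R)$ with $f(0)=0$ and $f=1$ on $[\frac12,1]$. The functional calculus is strongly continuous on bounded sets of self-adjoint operators, so $f(x_i)\to f(c)=1$ strongly. Moreover $f(x_i)\in A$ and $\bar L(f(x_i))\le C_fm$. Thus $|\psi(1)|=\lim|\psi(f(x_i))|\le C_fm$ whenever $L^*(\psi)\le1$, and Lemma \ref{lem:dual} applies.
\end{proof}

\begin{thm}\label{thm:complete}
For a Leibniz seminorm $L$ on $\A$ the following are equivalent:\\
1) $(\St(A),d)$ is complete;\\
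2) $r>0$;\\
3) $\A$ contains an adequate approximate unit.
\end{thm}

\begin{proof}
$1)\Rightarrow2)$. A sequence of states with $L^*(\phi_n)\to0$ is Cauchy. A limit $\phi$ would satisfy $L^*(\phi)=0$, which is impossible for a state.

$2)\Rightarrow3)$. Fix $0<s<r$ and consider the convex set
\[
Y:=\{b-q:\ b=b^*\in\A,\ L(b)\le1/s,\ 0\le q\in A\}.
\]
We claim that every positive contraction $h\in A$ is in the norm closure of $Y$. Otherwise a nonzero hermitian $\phi\in A^*$ satisfies $\phi(h)>\sup_Y\phi$. Since $Y$ contains the negative cone, $\phi$ is positive, and we may assume that it is a state. But then
\[
\sup_Y\phi=L^*(\phi)/s\ge1\ge\phi(h).
\]
This proves the claim. So for $\e>0$ there is $b=b^*\in\A$ with $L(b)\le1/s$ and $b+\e\ge h$. Lemma \ref{lem:calculus} gives $\bar L((1+\e+b)^{-1})\le1/s$, and Proposition \ref{prop:majorant} gives $\kappa<\infty$.

$3)\Rightarrow1)$. This is the argument of \cite{Lat,MR}. A Cauchy sequence $(\phi_n)$ converges pointwise on $\A$, and so weak$^*$ to a positive functional $\phi$. Semicontinuity gives $L^*(\phi_n-\phi)\to0$. Then $|1-\phi(1)|\le\kappa L^*(\phi_n-\phi)$ for large $n$, so $\phi$ is a state.
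\end{proof}

The \emph{bounded-Lipschitz distance} of \cite{Lat} is the metric associated with
\begin{equation}\label{eq:N}
N(a):=\max\{\|a\|,L(a)\}.
\end{equation}
The identity $(a+\lambda)(b+\mu)-\lambda\mu=a(b+\mu)+\lambda b$ shows that $N$ is a Leibniz seminorm. It has the same adequate approximate units as $L$, which proves the following.

\begin{corl}
The state space is complete for the bounded-Lipschitz distance if and only if it is complete for Connes' metric.
\end{corl}

\section{The Hopf--Rinow theorem}

For seminorms given by a derivation we now compute $\kappa$ exactly. The computation shows that only the nonlocal part of the derivation contributes, and this is the source of the Hopf--Rinow theorem.

\subsection{Derivations and locality}

Let $M$ be a $C^*$-algebra containing $A^+$ as a unital subalgebra. By a \emph{derivation} we mean a linear map $\delta:\A\to M$ with $\delta(ab)=\delta(a)b+a\delta(b)$ and $\delta(a^*)=-\delta(a)^*$. We put $\delta(1)=0$. Then $L(a):=\|\delta(a)\|$ is a Leibniz seminorm.

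For a closed symmetric regular operator $\D$ on a $C^*$-module $E_B$, let $\Lip(\D)$ be the algebra of those $a\in\End^*_B(E)$ for which $a\Dom\D^*\subset\Dom\D$ and $[\D^*,a]$ extends to an adjointable operator, denoted $[\D,a]$. Following \cite{Hilsum,MR}, we call $(\A,E_B,\D)$ a \emph{symmetric Kasparov module} if $A$ is represented on the countably generated module $E_B$, the algebra $\A$ acts by elements of $\Lip(\D)$, and $a(1+\D^*\D)^{-1/2}$ is compact for $a\in A$. When $B=\C$ it is a \emph{symmetric spectral triple}. As in \cite{MR},

\textbf{the representation in a symmetric Kasparov module is always assumed nondegenerate.}

A grading on $E$ plays no role and is not required. We obtain a derivation by taking $M=A^+\oplus\End^*_B(E)$, with $A^+$ embedded diagonally, and $\delta(a)=(0,[\D,a])$. We call $\A$ a \emph{differentiable algebra} if it is complete in the norm $\|a\|+\|[\D,a]\|$, that is, if $\delta$ is closed. Completing $\A$ in this norm does not change Connes' metric.

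\begin{defn}
A derivation is \emph{local} if $\|(1-u_n)\delta(a)b\|\to0$ for all $a,b\in\A$ and one, equivalently every, approximate unit $(u_n)$ for $A$.
\end{defn}

First order differential operators are local over algebras of functions, because $[\D,a]$ commutes with $b$. A Kasparov module is local when its commutators are matrices over the multiplier algebra of $A$, as for Moyal planes. It is also local when the operators $[\D,a]b$ are compact.

We record a standard fact.

\begin{lemma}\label{lem:inverse}
If $y\in\A^+$ and $y\ge1$, there are $x_n\in\A^+$ with $x_n\to y^{-1}$ and $\delta(x_n)\to-y^{-1}\delta(y)y^{-1}$ in norm.
\end{lemma}

\begin{proof}
Put $z=1-y/\|y\|$ and $x_n=\|y\|^{-1}\sum_{k<n}z^k$. Since $\|z\|<1$ and $\|\delta(z^k)\|\le k\|z\|^{k-1}\|\delta(z)\|$, we have $x_n\to y^{-1}$ and $\delta(x_n)y+x_n\delta(y)=-\delta(z^n)\to0$.
\end{proof}

\subsection{The radius formula}

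\begin{thm}\label{thm:radius}
For every derivation $\delta:\A\to M$ we have $\kappa=1/r$. If $\delta$ is local, then $r=0$ or $r=\infty$.
\end{thm}

\begin{proof}
Applying Lemma \ref{lem:dual} to multiples of states gives $\kappa\ge1/r$. So we may assume that $r>0$. By Theorem \ref{thm:complete} there is an adequate approximate unit $(u_n)$. Let $\psi\in A^*$ with $L^*(\psi)\le1$. By the Hahn--Banach theorem, $\psi=\omega\circ\delta$ on $\A$ for some $\omega\in M^*$ with $\|\omega\|\le1$. We must show that $|\psi(1)|\le1/r$.

Let $p\in M^{**}$ be the unit of $A^{**}\subset M^{**}$, so that $u_n\to p$ strongly. Pass to a subnet along which $\delta(u_n)$ has a weak$^*$ limit $w\in M^{**}$. Define $\psi_1,\psi_2\in A^*$ by
\[
\psi_1(a):=\omega(wa),\qquad\psi_2(a):=\omega(aw).
\]
As $(\delta(u_n))$ is bounded, $\delta(u_n^2)=\delta(u_n)u_n+u_n\delta(u_n)$ converges weak$^*$ to $wp+pw$. Therefore
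\begin{equation}\label{eq:split}
\psi(1)=\lim\psi(u_n^2)=\psi_1(1)+\psi_2(1).
\end{equation}
Passing to the limit in $\psi(u_na)=\omega(\delta(u_n)a)+\omega(u_n\delta(a))$ gives $\psi_1(a)=\omega((1-p)\delta(a))$ for $a\in\A$. In the same way $\psi_2(a)=\omega(\delta(a)(1-p))$. Since $(1-p)A=0$, the Leibniz rule yields
\begin{equation}\label{eq:corner}
\psi_1(ab)=\omega\big((1-p)\delta(a)b\big),\qquad\psi_2(ba)=\omega\big(b\,\delta(a)(1-p)\big)
\end{equation}
for $a,b\in\A$. By weak$^*$ continuity these identities hold for all $b\in A^{**}$.

Put $\omega_1(x)=\omega((1-p)xp)$ and $\omega_2(x)=\omega(px(1-p))$. If $x,y$ are contractions then so is $(1-p)xp+py(1-p)$, and hence $\|\omega_1\|+\|\omega_2\|\le1$. Choose a contraction $v\in A^{**}$ with $\psi_1(v)=\|\psi_1\|$, and let $\phi(a):=\psi_1(av)$. Then $\|\phi\|\le\|\psi_1\|=\phi(1)$, so $\phi$ is positive with norm $\|\psi_1\|$. By \eqref{eq:corner} we have $L^*(\phi)\le\|\omega_1\|$. The definition of $r$ now gives $\|\psi_1\|\le\|\omega_1\|/r$. Symmetrically $\|\psi_2\|\le\|\omega_2\|/r$, and \eqref{eq:split} gives $|\psi(1)|\le1/r$. Thus $\kappa=1/r$.

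If $\delta$ is local then $(1-p)\delta(a)b=0$ for $a,b\in\A$, and by taking adjoints $b\,\delta(a)(1-p)=0$. By \eqref{eq:corner} both $\psi_1$ and $\psi_2$ vanish. So $\psi(1)=0$, whence $\kappa=0$ and $r=\infty$.
\end{proof}

\subsection{Properness}

A functional $\omega\in M^*$ plays the part of an integrable vector field, and $\omega\circ\delta$ that of its divergence. Condition 5) below is therefore Gaffney's form of Stokes' theorem. Condition 7) says that $h^{-1}$ is a proper function with bounded gradient. The passage between 6) and 7) is modelled on \cite[Theorem 1.25]{MR}, where commutativity of the approximate unit is assumed.

\begin{thm}\label{thm:HR}
Let $\delta:\A\to M$ be a closed local derivation. The following are equivalent:\\
1) $(\St(A),d)$ is complete;\\
2) every curve $[0,1)\to\St(A)$ of finite length lies in a weak$^*$ compact subset of $\St(A)$;\\
3) every closed ball of finite radius in $(\St(A),d)$ is weak$^*$ compact;\\
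4) $d(\phi,\infty)=\infty$ for every state $\phi$;\\
5) if $\psi\in A^*$ and $\psi|_\A=\omega\circ\delta$ with $\omega\in M^*$, then $\psi(1)=0$;\\
6) $\A$ contains an increasing commutative approximate unit with $\|\delta(u_n)\|\to0$;\\
7) there is $h\in\A$, strictly positive in $A$, with $\pm i\delta(h)\le h^2$.\\
Without locality, 4)--7) are still equivalent and imply 1)--3).
\end{thm}

\begin{proof}
By Theorem \ref{thm:radius} and Lemma \ref{lem:dual}, each of 4) and 5) is equivalent to $\kappa=0$. Clearly 6) implies $\kappa=0$.

Suppose that $\kappa=0$; we prove 7). Squaring the sequence in Lemma \ref{lem:dual} gives a positive approximate unit in $\A$ whose derivatives tend to zero. We choose $v_1,v_2,\dots$ from it inductively. Fix a strictly positive contraction $k\in A$. Given $v_1,\dots,v_n$, with $n\ge0$, put
\[
y_n:=1+\sum_{l=1}^n(1-v_l),\qquad h_n:=y_n^{-1},\qquad a_n:=h_n-\frac1{n+1}.
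\]
Then $a_n\in\A$ by Lemma \ref{lem:inverse}. Choose $v_{n+1}$ so that $\|\delta(v_{n+1})\|$, $\|(1-v_{n+1})k\|$ and $\|(1-v_{n+1})a_n\|$ are at most $2^{-n-1}$. The inequality $0\le1-(1+z)^{-1}\le z$, for $z=h_n^{1/2}(1-v_{n+1})h_n^{1/2}$, gives
\[
0\le h_n-h_{n+1}\le h_n(1-v_{n+1})h_n\le(n+1)^{-2}+2^{-n}.
\]
So $h_n$ and $a_n$ converge in norm to some $h\in A$. Moreover $\delta(a_n)=-h_n\delta(y_n)h_n\to hxh$, where $x=\sum_l\delta(v_l)$ is skew-adjoint and $\|x\|\le1$. Hence $h\in\A$ and $\pm i\delta(h)\le h^2$. Finally $\|ky_nk\|\le2$, so $y_n^{1/2}k^2y_n^{1/2}\le2$ and $k^2\le2h_n$. Thus $h\ge k^2/2$ is strictly positive.

If 7) holds, then $u_n:=nh(1+nh)^{-1}\in\A$ is an increasing commutative approximate unit, and
\[
\pm i\delta(u_n)=n(1+nh)^{-1}\big(\pm i\delta(h)\big)(1+nh)^{-1}\le nh^2(1+nh)^{-2}\le1/n.
\]
So 4)--7) are equivalent.

$5)\Rightarrow3)$. Given a state $\phi_0$ and $R<\infty$, the set of positive functionals $\phi$ with $\|\phi\|\le1$ and $L^*(\phi-\phi_0)\le R$ is weak$^*$ compact. By 5) each such $\phi$ has $\phi(1)=1$, so this set is the closed ball in $\St(A)$.

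$3)\Rightarrow2)$ holds since a curve of finite length lies in a ball.

$2)\Rightarrow1)$. If $\St(A)$ is incomplete, Theorem \ref{thm:complete} provides states with $L^*(\phi_n)\le2^{-n}$. The piecewise linear curve through them has finite length, while $\phi_n\to0$ weak$^*$.

$1)\Rightarrow4)$ follows from Theorems \ref{thm:complete} and \ref{thm:radius}. Only this step uses locality.
\end{proof}

For local modules, the three kinds of approximate unit in \cite{MR} therefore exist simultaneously, once $\A$ is replaced by the closed span of its products.

\begin{corl}
Let $\delta$ be closed and local with $(\St(A),d)$ complete, and let $\A_0$ be the closure of $\operatorname{span}\A^2$ in the graph norm. Then the Banach algebra $\A_0$ has a bounded two-sided approximate unit whose derivatives tend to zero in norm.
\end{corl}

\begin{proof}
With $(u_n)$ as in 6), locality gives $\delta(u_n^2ab-ab)=\delta(u_n^2)ab-(1-u_n^2)\delta(ab)\to0$. Take adjoints for multiplication on the right.
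\end{proof}

\begin{example}
Locality cannot be dropped from Theorem \ref{thm:HR}. Let $\A=A=c_0(\{0,1,2,\dots\})$ act on $\bigoplus_{n\ge1}\C^2$ by $\bigoplus_n\operatorname{diag}(a_0,a_n)$, and let $\D=\bigoplus_n\big(\begin{smallmatrix}n&1\\1&-n\end{smallmatrix}\big)$. Then $L(a)=\sup_n|a_0-a_n|$ and $r=\kappa=1$, so the state space is complete. The closed unit ball around evaluation at $0$ contains all point evaluations, and so is not weak$^*$ compact.
\end{example}

\section{Completeness and self-adjointness}

We now characterise completeness in terms of unbounded Kasparov modules. One direction combines Theorem \ref{thm:complete} with the following known result.

\begin{thm}[{\cite[Theorem 2.10]{vdD}}]\label{thm:vdD}
Let $T$ be a regular symmetric operator on a $C^*$-module. Suppose there are self-adjoint adjointable operators $u_n$, converging strongly to $1$, with $u_n\Dom T^*\subset\Dom T$ and $\sup_n\|[T,u_n]\|<\infty$. Then $T$ is self-adjoint.
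\end{thm}

For the other direction we need states which are close to infinity in a quadratic sense.

\begin{prop}\label{prop:quadratic}
Let $\delta$ be a derivation with $(\St(A),d)$ incomplete. For every $s>0$ there is a state $\phi$ such that
\[
\phi(a^*a)\le s^2\|\delta(a)\|^2\qquad\text{for all }a\in\A.
\]
\end{prop}

\begin{proof}
Suppose this fails for some $s$. After scaling, every state $\phi$ admits $a\in\A$ with $L(a)\le1/s$ and $\phi(a^*a)\ge1$. Consider the set
\[
Y:=\Big\{\sum_ia_i^*a_i-q:\ a_i\in\A,\ \sum_iL(a_i)^2\le s^{-2},\ 0\le q\in A\Big\},
\]
where the sums are finite. It is convex, contains the negative cone, and $\sup_Y\phi\ge1$ for every state. As in the proof of Theorem \ref{thm:complete}, its closure contains every positive contraction $h$. So for $\e>0$ there is $b=\sum_ia_i^*a_i$ with $\sum_iL(a_i)^2\le s^{-2}$ and $b+\e\ge h$.

Let $a$ be the column $(a_i)$, let $\delta(a)$ be the column $(\delta(a_i))$, and put $y=1+\e+a^*a$. Then $\|\delta(a)\|\le1/s$, $\|y^{-1}\|\le1$ and $\|ay^{-1}\|\le\frac12$. By Lemma \ref{lem:inverse},
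\[
\bar L(y^{-1})\le\big\|y^{-1}\big(a^*\delta(a)-\delta(a)^*a\big)y^{-1}\big\|\le1/s.
\]
Proposition \ref{prop:majorant} and Theorem \ref{thm:complete} show that $\St(A)$ is complete, a contradiction.
\end{proof}

\begin{thm}\label{thm:sa}
Let $(\A,E_B,\D)$ be a symmetric Kasparov module with $\A$ a differentiable algebra. The following are equivalent:\\
1) $(\St(A),d)$ is complete;\\
2) $T$ is self-adjoint for every symmetric Kasparov module $(\A,F_C,T)$.\\
Suppose in addition that $B=\C$, that $A$ acts faithfully, and that the bounded-Lipschitz distance metrises the weak$^*$ topology of $\St(A)$. Then these are also equivalent to:\\
3) $T$ is self-adjoint for every symmetric spectral triple $(\A,\Hs,T)$.
\end{thm}

\begin{proof}
$1)\Rightarrow2)$. For $x,y\in\Dom T$ we have $\langle y,[T,a]x\rangle=\langle Ty,ax\rangle-\langle y,aTx\rangle$. So $a\mapsto[T,a]$ has closed graph on the Banach space $\A$, and is bounded. The approximate unit given by Theorem \ref{thm:complete} therefore satisfies the hypotheses of Theorem \ref{thm:vdD}.

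The implication $2)\Rightarrow3)$ is trivial. For the converses, assume that $\St(A)$ is incomplete. Put $s_n=8^{-n-2}$, and use Proposition \ref{prop:quadratic} to choose states with $\phi_n(a^*a)\le s_n^2L(a)^2$.

To contradict 2), let $\Hs_n$ be the GNS space of $\phi_n$, with cyclic vector $\xi_n$, and let $T_n=0$. These data satisfy \eqref{eq:data} of the appendix with $N=L$. Proposition \ref{prop:module} gives a symmetric Kasparov module which is not self-adjoint.

To contradict 3), we may assume that $\D$ is self-adjoint. Let $N$ be as in \eqref{eq:N}. Since $A$ acts faithfully and nondegenerately, convex combinations of vector states from $\Dom\D$ are weak$^*$ dense in $\St(A)$. Choose such a combination $\phi_n'$ within bounded-Lipschitz distance $s_n^2$ of $\phi_n$. As $N(a^*a)\le2N(a)^2$, we get $\phi'_n(a^*a)\le3s_n^2N(a)^2$. For suitable $k_n$, the state $\phi_n'$ is given by a unit vector $\xi_n$ in the domain of $\D\ox1\ox1$ on $\Hs_n:=E\ox\C^{k_n}\ox\C^2$. Put
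\[
T_n:=c_n\,\D\ox1\ox\begin{pmatrix}0&1\\1&0\end{pmatrix}+1\ox1\ox\begin{pmatrix}n&0\\0&-n\end{pmatrix},
\]
with $0<c_n\le\frac12$ so small that $\|T_n\xi_n\|\le n+1$. Then \eqref{eq:data} holds, and Lemma \ref{lem:jacobi} provides a symmetric operator $T\ne T^*$ with $\A\subset\Lip(T)$.

It remains to check local compactness. Since $T_n^2=c_n^2\D^2+n^2$, the operator $a(1+T_n^2)^{-1/2}$ is compact with norm at most $\|a\|/n$. So each $a\in A$ is compact as a map from the domain of $T'=\bigoplus_nT_n$ to $\bigoplus_n\Hs_n$. By Lemma \ref{lem:jacobi}, each $b\in\A$ maps $\Dom T$ boundedly into $\Dom T'$. Hence $ab(1+T^*T)^{-1/2}$ is compact, and such products $ab$ are dense in $A$.
\end{proof}

Self-adjointness of $\D$ alone does not imply completeness, as $C_c^\infty(0,1)$ and $-i\,d/dx$ on $L^2(\R/\mathbb Z)$ show. Nor is it enough to consider pure states, even when $A$ is commutative.

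\begin{example}
Let $X$ be a disjoint union of sets $X_n$ with $16^n$ points, $n\ge1$, and let $\A$ be the finitely supported functions acting on $\ell^2(X)$. Let $\D$ be the closure of the operator $J$ in \eqref{eq:J}, with $\xi_n=4^{-n}1_{X_n}$. This is a weighted antitree; compare \cite{BK}. Elements of $\A$ have finite rank, so we obtain a local symmetric spectral triple. For $x\in X$ we have $\|\D1_x\|_{\ell^2}\le2$, and so $L(1_x)\le4$. Distinct pure states are thus at distance at least $1/4$, and they form a complete space. The last paragraph of the proof of Lemma \ref{lem:jacobi} shows that $\D$ is not self-adjoint. By Theorems \ref{thm:complete} and \ref{thm:vdD}, $\St(A)$ is incomplete.
\end{example}

\section{Completeness and connections}

A connection defines a derivation on the finite rank operators of a module, and this derivation is always local. We show that a failure of Stokes' theorem for it is the boundary form of an operator $1\ox_\nabla T$.

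\subsection{Connections and subordinate operators}

Fix an unbounded Kasparov module $(\B,F_C,\D)$ with $\D$ self-adjoint and $B$ separable. Let $\Omega\subset\End^*_C(F)$ be the closed span of the operators $b[\D,b']$ with $b\in\B^+$ and $b'\in\B$. It is a $B$-bimodule and is closed under adjoints. Let $E_B\ne0$ be a countably generated $C^*$-module, and let $\E\subset E$ be a dense $\B$-submodule with $\langle\E,\E\rangle\subset\B$.

For any $C^*$-module $G$ carrying a representation of $B$, write $\ket e:G\to E\ox_BG$ for the map $x\mapsto e\ox x$, and $\bra e$ for its adjoint. Taking $G=F$, let $[E\Omega]$ and $[E\Omega E^*]$ be the closed spans of the operators $\ket e\alpha$ and $\ket e\alpha\bra f$, where $e,f\in E$ and $\alpha\in\Omega$.

\begin{defn}
A \emph{Hermitian connection} is a linear map $\nabla:\E\to[E\Omega]$ such that
\[
\nabla(eb)=\nabla(e)b+\ket e[\D,b],\qquad\bra f\nabla(e)-\nabla(f)^*\ket e=[\D,\langle f,e\rangle].
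\]
Let $G$ be a $C^*$-module with a nondegenerate representation of $B$. A self-adjoint regular operator $T$ on $G$ is \emph{subordinate} to $\D$ if $\B$ acts by elements of $\Lip(T)$, and there is a completely bounded $B$-bimodule map $j:\Omega\to\End^*(G)$ with $j([\D,b])=[T,b]$ for all $b\in\B$.
\end{defn}

Such a map $j$ preserves adjoints, and it allows us to couple $\nabla$ to $T$. More generally, let $j:\Omega\to\End^*(G)$ be any completely bounded bimodule map preserving adjoints. If $g=(\langle e_k,e_l\rangle)_{k,l}$ is the Gram matrix of $e_1,\dots,e_n\in E$, then
\[
\Big\|\sum_k\ket{e_k}\alpha_k\Big\|=\big\|g^{1/2}(\alpha_k)_k\big\|,\qquad
\Big\|\sum_{k,l}\ket{e_k}\alpha_{kl}\bra{e_l}\Big\|=\big\|g^{1/2}(\alpha_{kl})_{k,l}\,g^{1/2}\big\|.
\]
Hence applying $j$ to the one-forms defines maps on $[E\Omega]$ and $[E\Omega E^*]$ of norm at most $\|j\|_{\rm cb}$. We denote both by $j$, and put $\nabla_j:=j\circ\nabla$. For subordinate $T$ define
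\[
(1\ox_\nabla T)(e\ox x):=e\ox Tx+\nabla_j(e)x,\qquad e\in\E,\ x\in\Dom T.
\]
The Hermitian condition makes this formula symmetric. It therefore defines a symmetric operator on the span of the vectors $e\ox x$, which is dense in $E\ox_BG$. (If $E$ is graded and $\nabla$ respects the grading, the usual formula differs by a sign on the odd summand. This does not affect self-adjointness.)

Let $\K\subset\kK(E)$ be the dense $*$-subalgebra spanned by the operators $\ket e\bra f$ with $e,f\in\E$. It preserves the domain of $1\ox_\nabla T$, and
\begin{equation}\label{eq:comm}
\big[1\ox_\nabla T,\ket e\bra f\big]=\nabla_j(e)\bra f-\ket e\nabla_j(f)^*.
\end{equation}
In particular $\delta_\nabla(k):=[1\ox_\nabla\D,k]$ is a derivation on $\K$ with values in $[E\Omega E^*]$, and $[1\ox_\nabla T,k]=j(\delta_\nabla(k))$. This derivation is local, because $u_n\ket e\to\ket e$ in norm for any approximate unit of $\kK(E)$.

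\subsection{Self-adjointness of the horizontal operator}

\begin{prop}\label{prop:flow}
Suppose that $\psi\in\kK(E)^*$ satisfies $\psi(1)\ne0$ and $|\psi(k)|\le\|\delta_\nabla(k)\|$ for all $k\in\K$. Then there is a Hilbert space operator $T$, subordinate to $\D$, for which $1\ox_\nabla T$ is not essentially self-adjoint.
\end{prop}

\begin{proof}
We first express $\psi$ by vectors in two ways. Regard $\delta_\nabla(\K)$ as lying in the upper left corner of the $C^*$-algebra $\End^*_C((E\ox_BF)\oplus F)$. By the Hahn--Banach theorem, this algebra has a representation $\pi$ on a Hilbert space $\Hs_1\oplus\Hs_0$, split according to the two corners, and vectors $\xi_1,\eta_1\in\Hs_1$ such that
\[
\psi(k)=\langle\eta_1,\pi(\delta_\nabla(k))\xi_1\rangle,\qquad k\in\K.
\]
Let $\Hs'$ be the closed span of $\pi(B)\Hs_0$, and let $j'(\alpha)$ be the compression of $\pi(\alpha)$ to $\Hs'$, for $\alpha\in\Omega$. The map $V:E\ox_B\Hs'\to\Hs_1$ given by $V(e\ox x)=\pi(\ket e)x$ is an isometry. Since $\pi(\ket e)$ vanishes on $\Hs_0\ominus\Hs'$, we have $\pi(\ket e\alpha\bra f)=V\ket ej'(\alpha)\bra fV^*$. So with $\xi=V^*\xi_1$ and $\eta=V^*\eta_1$,
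\[
\psi(k)=\langle\eta,j'(\delta_\nabla(k))\xi\rangle.
\]
The same argument, applied to $\psi$ itself and the algebra $\kK(E\oplus B)$, gives a nondegenerate representation of $B$ on a Hilbert space $\Hs''$ and vectors $\xi',\eta'\in E\ox_B\Hs''$ with $\psi(k)=\langle\eta',k\xi'\rangle$.

Put $\Hs=\Hs'\oplus\Hs''$, $j=j'\oplus0$ and $\zeta=\eta-\eta'\in E\ox_B\Hs$. Then $j$ is a completely contractive bimodule map preserving adjoints, and
\begin{equation}\label{eq:flux}
\big\langle\zeta,\ j(\delta_\nabla(k))\xi+k\xi'\big\rangle=0\quad(k\in\K),\qquad\langle\zeta,\xi'\rangle=-\psi(1)\ne0.
\end{equation}

Next we construct $T$. Let $\Gamma\subset\Hs\oplus\Hs$ be the closure of the subspace
\[
\big\{\big(\bra f\xi,\ \bra f\xi'-\nabla_j(f)^*\xi\big):\ f\in\E\big\}.
\]
For $b\in\B$ the Leibniz rule gives $\nabla_j(fb^*)^*=b\nabla_j(f)^*-j([\D,b])\bra f$. Replacing $f$ by $fb^*$, we see that
\begin{equation}\label{eq:inv}
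(x,y)\in\Gamma\quad\Longrightarrow\quad\big(bx,\ by+j([\D,b])x\big)\in\Gamma.
\end{equation}
The space $\Gamma$ need not be a graph, so we take its operator part in the sense of \cite{Arens}. Let $P$ be the projection onto the closure of the set of first coordinates of $\Gamma$, and let $1-Q$ be the projection onto $\{y:(0,y)\in\Gamma\}$. By \eqref{eq:inv}, both $P$ and $Q$ commute with $B$. Setting $Rx:=Qy$ for $(x,y)\in\Gamma$ gives a densely defined operator from $P\Hs$ to $Q\Hs$. It is closed, because its graph is $\Gamma\cap(\Hs\oplus Q\Hs)$.

By \eqref{eq:inv} again, $\B$ preserves $\Dom R$ and $[R,b]=Qj([\D,b])P$. Taking adjoints, $\B$ preserves $\Dom R^*$ and $[R^*,b]=Pj([\D,b])Q$. So the self-adjoint operator
\[
T:=\begin{pmatrix}0&R^*\\R&0\end{pmatrix}\ \text{ on }P\Hs\oplus Q\Hs
\quad\text{is subordinate to $\D$ through}\quad
\alpha\mapsto\begin{pmatrix}0&Pj(\alpha)Q\\Qj(\alpha)P&0\end{pmatrix}.
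\]

Finally we compute the boundary form of $t:=1\ox_\nabla T$. Write $\tilde P=1\ox P$ and $\tilde Q=1\ox Q$ on $E\ox_B\Hs$. Since $\bra f\xi\in P\Hs$ for all $f\in\E$, we have $\tilde P\xi=\xi$. Taking $k=\ket e\bra f$ in \eqref{eq:flux} and passing to the closure gives
\begin{equation}\label{eq:perp}
\big\langle\zeta,\ e\ox y+\nabla_j(e)x\big\rangle=0\qquad\text{for all }(x,y)\in\Gamma,\ e\in\E.
\end{equation}
The case $x=0$ shows that $\tilde Q\zeta=\zeta$. Thus $(\xi,0)$ and $(0,\zeta)$ are vectors in $E\ox_B(P\Hs\oplus Q\Hs)$. For $z=e\ox(x,y)$ with $x\in\Dom R$ and $y\in\Dom R^*$ we have
\[
tz=\big(e\ox R^*y+\tilde P\nabla_j(e)y,\ \ e\ox Rx+\tilde Q\nabla_j(e)x\big).
\]
Equation \eqref{eq:perp} gives $\langle(0,\zeta),tz\rangle=0$, while the definition of $R$ gives
\[
\langle(\xi,0),tz\rangle=\big\langle R\bra e\xi+\nabla_j(e)^*\xi,\ y\big\rangle=\langle\xi',e\ox y\rangle.
\]
So both vectors lie in $\Dom t^*$, with $t^*(0,\zeta)=0$ and $t^*(\xi,0)=(0,\tilde Q\xi')$. By \eqref{eq:flux},
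\[
\langle(0,\zeta),t^*(\xi,0)\rangle-\langle t^*(0,\zeta),(\xi,0)\rangle=-\psi(1)\ne0.
\]
Hence $t^*$ is not symmetric.
\end{proof}

For the opposite implication we follow the strategy of \cite[Theorem 3.17]{MR} and use the local-global principle, \cite[Theorem 4.2]{KL}, see also \cite{Pierrot}. It states that a closed, densely defined symmetric operator on a $C^*$-module is self-adjoint and regular if and only if its localisations at all states of the coefficient algebra are self-adjoint.

\begin{thm}\label{thm:conn}
Let $\nabla$ be a Hermitian connection on $\E$. The following are equivalent:\\
1) the state space of $\kK(E)$ is complete for Connes' metric of $\delta_\nabla$;\\
2) $\K$ contains an approximate unit with $\sup_n\|[1\ox_\nabla\D,u_n]\|<\infty$;\\
3) $\K$ contains an approximate unit with $\|[1\ox_\nabla\D,u_n]\|\to0$;\\
4) for every $T$ subordinate to $\D$, the closure of $1\ox_\nabla T$ is self-adjoint and regular;\\
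5) for every Hilbert space operator $T$ subordinate to $\D$, $1\ox_\nabla T$ is essentially self-adjoint.
\end{thm}

\begin{proof}
Since $\delta_\nabla$ is local, 1), 2) and 3) are equivalent by Theorems \ref{thm:complete} and \ref{thm:radius} and Lemma \ref{lem:dual}. If 3) fails then $\kappa>0$, and Lemma \ref{lem:dual} provides a functional as in Proposition \ref{prop:flow}. So 5) implies 3). Clearly 4) implies 5).

$2)\Rightarrow5)$. Let $t=1\ox_\nabla T$ and $\xi\in\Dom t^*$. For $f\in\E$ and $x\in\Dom T$,
\[
\langle Tx,\bra f\xi\rangle=\langle t(f\ox x)-\nabla_j(f)x,\ \xi\rangle=\big\langle x,\ \bra ft^*\xi-\nabla_j(f)^*\xi\big\rangle.
\]
As $T$ is self-adjoint, $\bra f\xi\in\Dom T$. Hence $\K\Dom t^*\subset\Dom t$. The commutators $[t,u_n]=j(\delta_\nabla(u_n))$ are uniformly bounded, so Theorem \ref{thm:vdD} applies to the closure of $t$.

$5)\Rightarrow4)$. Let $T$ act on $G$, and let $\sigma$ be a state of the coefficient algebra of $G$. The localisation $T^\sigma$ is self-adjoint. The image of $\Dom T$ is a $\B$-invariant core for it, so $T^\sigma$ is subordinate to $\D$ through the localisation of $j$. Identify $(E\ox_BG)^\sigma$ with $E\ox_BG^\sigma$. For $e\in\E$, the map $\ket e$ is continuous for the graph norms of $T^\sigma$ and $1\ox_\nabla T^\sigma$. Therefore the image of $\Dom(1\ox_\nabla T)$ is a core for $1\ox_\nabla T^\sigma$. So the localisation of the closure of $1\ox_\nabla T$ is the closure of $1\ox_\nabla T^\sigma$, which is self-adjoint by 5).
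\end{proof}

\begin{rmk}
A complete projective module in the sense of \cite[Definition 3.9]{MR}, with its Grassmann connection, satisfies 2) by the uniform boundedness principle. Its defining approximate unit has commutators tending to zero strictly. Theorem \ref{thm:conn} shows that there is always another whose commutators tend to zero in norm.
\end{rmk}

\begin{example}
It is not enough to take $T=\D$ in 4). Let $\D$ be the Dirac operator on $\R^3$, with $\B=C_c^\infty(\R^3)$, and let $\E=C_c^\infty(\R^3\setminus\{0\})$ with the trivial connection. Then $1\ox_\nabla\D$ is essentially self-adjoint, because $\E$ is dense in $H^1(\R^3)$. The operator $T=-i\,d/dx$ on a line through the origin is subordinate to $\D$, and $1\ox_\nabla T$ is not essentially self-adjoint.
\end{example}

\appendix
\section{Jacobi operators}

Here we carry out the construction used in Theorem \ref{thm:sa}. Its model is the classical fact that a Jacobi matrix with exponentially growing off-diagonal entries is not essentially self-adjoint.

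Let $N$ be a seminorm on $\A$ with $N(a^*)=N(a)$. For $n\ge1$ let $\Hs_n$ be a separable Hilbert space with a nondegenerate representation of $A$. Let $T_n$ be self-adjoint on $\Hs_n$ with $\A$ acting by elements of $\Lip(T_n)$, and let $\xi_n\in\Dom T_n$ be a unit vector. Assume that for all $a\in\A$
\begin{equation}\label{eq:data}
\|[T_n,a]\|\le\tfrac12N(a),\qquad\|T_n\xi_n\|\le n+1,\qquad\|a\xi_n\|\le8^{-n-1}N(a).
\end{equation}
Put $\Hs=\bigoplus_n\Hs_n$ and $T'=\bigoplus_nT_n$. The algebraic direct sum $W$ of the spaces $\Dom T_n$ is an $\A$-invariant core for the self-adjoint operator $T'$. With $\xi_0:=0$, define a symmetric operator on $W$ by
\begin{equation}\label{eq:J}
Jx:=\sum_{n\ge1}\langle\xi_n,x\rangle\big(4^n\xi_{n+1}+4^{n-1}\xi_{n-1}\big),
\end{equation}
and let $T$ be the closure of $(T'+J)|_W$.

\begin{lemma}\label{lem:jacobi}
The symmetric operator $T$ is not self-adjoint. Each $a\in\A$ acts by an element of $\Lip(T)$ with $\|[T,a]\|\le N(a)$, and maps $\Dom T^*$ boundedly into $\Dom T'$.
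\end{lemma}

\begin{proof}
Since $\|J\xi_n\|\le2\cdot4^n$, the series $J_a:=\sum_n\ket{J\xi_n}\bra{a^*\xi_n}$ converges in norm to a compact operator, and $\|J_a\|\le N(a)/4$. On $W$ we have $Ja=J_a$ and $aJ=(J_{a^*})^*$. So $[T,a]=[T',a]+J_a-(J_{a^*})^*$ on $W$, and this has norm at most $N(a)$. Taking adjoints, $a$ preserves $\Dom T^*$ and the same formula holds there for $[T^*,a]$.

Let $x\in\Dom T^*$ and $y\in W$. From $a^*T'y=(Ta^*-J_{a^*}-[T',a^*])y$ we obtain
\[
|\langle T'y,ax\rangle|\le\big(\|a\|\,\|T^*x\|+N(a)\|x\|\big)\|y\|.
\]
So $a$ maps $\Dom T^*$ boundedly into $\Dom T'$. Let $P_m$ be the projection onto $\bigoplus_{n\le m}\Hs_n$. The vectors $P_max\in W$ converge to $ax$, and $TP_max=P_mT'ax+J_aP_mx$ converges too. Hence $ax\in\Dom T$.

The vector $\zeta:=\sum_n(i/2)^n\xi_n$ lies in $\Dom T'$. We have $\langle J\xi_1,\zeta\rangle=-1$, and $\langle J\xi_n,\zeta\rangle=0$ for $n\ge2$. Thus $\zeta\in\Dom T^*$ with $T^*\zeta=T'\zeta-\xi_1$. So $\operatorname{Im}\langle\zeta,T^*\zeta\rangle=\frac12$, and $T^*$ is not symmetric.
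\end{proof}

\begin{prop}\label{prop:module}
Suppose that $T_n=0$ for all $n$. Let $C$ be the separable $C^*$-algebra which is the sum of $\kK(\Hs)$ and the image of $A$. Then left multiplication by $T$ defines a symmetric Kasparov module $(\A,C_C,\tilde T)$, and $\tilde T$ is not self-adjoint.
\end{prop}

\begin{proof}
Let $\Pi$ be the projection onto the closed span of the $\xi_n$. Since $\|a\xi_n\|\to0$ for $a\in\A$, the operators $a\Pi$ and $\Pi a$ are compact for all $a\in A$. The projection $\Pi$ reduces $T$, and $T$ vanishes on $(1-\Pi)\Hs$. Put $q=(1+T^*T)^{-1/2}$ and $Z=Tq$. Then $Z=\Pi Z\Pi$ and $q-1=\Pi(q-1)\Pi$, so $Z$ and $q$ are multipliers of $C$. The closure of $qC$ contains $\kK(\Hs)$, because $q$ has dense range. It also contains $A$, because $qa-a$ is compact. So $qC$ is dense in $C$.

By \cite[Theorem 10.4]{Lance}, an adjointable contraction $Z$ for which $(1-Z^*Z)^{1/2}$ has dense range is the bounded transform of a regular operator, and $Z^*$ is the bounded transform of its adjoint. We obtain a regular operator $\tilde T$ on $C_C$ with domain $qC$ and $\tilde Tqc=Zc$. If $c\in C$ satisfies $c\Hs\subset\Dom T$ and $Tc\in C$, then $c=q(qc+Z^*Tc)\in qC$. Therefore
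\[
\Dom\tilde T=\{c\in C:\ c\Hs\subset\Dom T,\ Tc\in C\},\qquad\tilde Tc=Tc,
\]
and the same description relates $\tilde T^*$ to $T^*$. So $\tilde T$ is symmetric. A rank one operator with range $\C\zeta$ lies in $\Dom\tilde T^*$ but not in $\Dom\tilde T$.

For $a\in\A$ and any $x\in\Hs$ we have $TP_max=J_aP_mx\to J_ax$. Thus $a\Hs\subset\Dom T$ and $Ta=J_a$ is compact. It follows that $aC\subset\Dom\tilde T$, and that the commutator with $a$ is left multiplication by $J_a-(J_{a^*})^*\in C$. Finally $A$ acts nondegenerately on $C$, and $a(1+\tilde T^*\tilde T)^{-1/2}=aq$ belongs to $C=\kK(C_C)$.
\end{proof}

\end{document}
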